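\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}
\begin{center}
{\large \bf A short proof of long-time existence for the\\
rotationally symmetric flow of static metrics}\\
\vspace{14pt}
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
{\bf Abstract}
\end{center}
\noindent List's flow couples the Ricci flow to a scalar field $u$.
Gulcev, Oliynyk, and Woolgar studied it on $\Rbb^n$ for rotationally
symmetric, asymptotically flat initial data without minimal hyperspheres.
They proved that it is immortal when $n=2$, and when $n\ge 3$ provided
that $|\nabla u|/r$ stays bounded, $r$ being the area radius. We give a
short proof of their theorem which treats all $n\ge 2$ at once and needs
no assumption on $|\nabla u|/r$. Two explicit barriers show that
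$|\nabla r|=1+O(r)$. This falls one order short of a curvature bound. The
mean value theorem and Shi's derivative estimate supply the missing order.

\section{Introduction}

\subsection{List's flow}

\noindent The static vacuum Einstein equations can be written as an
elliptic system for a Riemannian metric $g$ and a function $u$ on an
$n$-manifold. List \cite{List} introduced the associated parabolic system.

\bigskip
\noindent{\bf Definition 1.1.} {\it List's flow}, in the gauge given by a
time-dependent vector field $X$, is the system
\begin{equation}
\frac{\partial g}{\partial t}=-2\left(\Ric_g-k_n^2\,du\otimes du\right)
+\pounds_X g\ ,\qquad
\frac{\partial u}{\partial t}=\Delta_g u+\pounds_X u\ . \label{list}
\end{equation}

\noindent List's original system has $X=0$, and one changes gauge by
pulling back by time-dependent diffeomorphisms. The static equations
correspond to $k_n^2=\frac{n-1}{n-2}$. We allow any $k_n\neq0$, and
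rescale $u$ so that $k_n=1$.\footnote{For $k_n=0$ the system decouples
into the Ricci flow, which is the case $u\equiv0$ below, and a linear heat
equation.}

The warped product
\begin{equation}
G=g+e^{2u}d\tau^2 \label{G}
\end{equation}
on $\Rbb^n\times S^1$ has Ricci tensor
$\Ric_g-\nabla^2u-du\otimes du-(\Delta_g u+|\nabla u|^2)e^{2u}d\tau^2$.
Hence, as is well known, $G$ evolves by Ricci flow exactly when $(g,u)$
solves (\ref{list}) with $X=\nabla u$. All our estimates are made in this
gauge.

\subsection{Motivations and earlier work}

\noindent A rotationally symmetric metric on $\Rbb^n$ without minimal
hyperspheres can be written as $f^2dr^2+r^2d\Omega^2$. It has no neck to
pinch, so one expects its flow to be immortal. For asymptotically flat
Ricci flow this was proved by Oliynyk and Woolgar \cite{OW}. Di Giovanni
\cite{DG} and Hsiao \cite{Hsiao} treated larger classes of rotationally
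symmetric Ricci flows, using blow-up arguments and Perelman's theorem on
the volume growth of ancient solutions.

Gulcev, Oliynyk, and Woolgar \cite{GOW} took up the question for List's
flow, motivated in part by Bartnik's static minimization conjecture. Their
main result \cite[Theorem 1.3]{GOW} says that the solution remains
asymptotically flat and free of minimal hyperspheres, and that it is
immortal if either (i) $n=2$, or (ii) $n\ge3$ and
$\frac1r|\nabla u|\le F(t)$ for some function $F:[0,\infty)\to(0,\infty)$.
The proof is a chain of eight maximum principle estimates, which bound the
sectional curvatures and the Hessian of $u$ in turn. Condition (ii) arises
because their upper bounds for $(1-f^{-2})/r^2$ and for $|\nabla u|/r$
each require the other.

\subsection{Overview and main result}

\noindent{\bf Theorem 1.2.} {\sl Let $n\ge2$, and let
$(\tilde g,\tilde u)$ be a smooth, asymptotically flat, rotationally
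symmetric pair on $\Rbb^n$ such that $\tilde g$ has no minimal
hypersphere. Then List's flow with this initial data has a smooth solution
for all $t\in[0,\infty)$. At each time the solution is asymptotically
flat, rotationally symmetric, and without minimal hyperspheres. It may be
taken in the gauge $X=0$, or in the area radius gauge
$g=f^2(t,r)dr^2+r^2d\Omega^2$.}
\bigskip

This contains \cite[Theorem 1.3]{GOW} and removes condition (ii). In
particular, the finite-time singularities analysed in
\cite[Theorem 1.5]{GOW} do not occur.

The idea is to ask less of the maximum principle. Bounded curvature
requires $f=1+O(r^2)$ at the origin. We use the maximum principle to get
only $f=1+O(r)$, and for this a bound on $|\nabla u|$ is enough. The
curvature of $G$ is then, up to lower order terms, a first derivative of
bounded functions, so that $\sup|\Rm|\le C(1+\sup|\nabla\Rm|)^{1/2}$. By
Shi's estimate, $K=\sup|\Rm|$ then obeys $K\le CK^{3/4}$ once it is large,
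so it cannot diverge. We never use the evolution equation of an individual
sectional curvature or of the Hessian of $u$.

Several ingredients are borrowed. The bound on $|\nabla u|$ is List's
\cite{List}. Comparison of $f^2-1$ with powers $r^m$, $m<2$, appears in
\cite{OW,GOW}, where it serves to pass to the limit $m\nearrow2$; we stop
at $m=1$. Barriers for $f^{-2}$ as a function of $r$ are familiar in
rotationally symmetric Ricci flow \cite{ACK,Brendle}, and interpolation
against Shi's estimate is a standard device. What we add is the particular
pair of barriers and the observation that they suffice.

Section 2 states the general Ricci flow results that we quote. Section 3
derives the evolution equations and checks that asymptotic flatness
persists, a routine point for which \cite{GOW} refers to List. The
argument proper is in sections 4 and 5, and section 6 returns to the
gauges of the theorem. No result of \cite{GOW} is used.

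\section{Preliminaries: Asymptotic flatness and Ricci flow}

\noindent We use the fall-off conditions of \cite{GOW}. Let
$e=\alpha^{-2}dy^2+y^2d\Omega^2$, where $d\Omega^2$ is the unit round
metric on $S^{n-1}$. Here $\alpha=1$ if $n\ge3$, while any $\alpha>0$ is
allowed if $n=2$. Let $D$ be the flat connection of $e$.

\bigskip
\noindent{\bf Definition 2.1.} A pair $(g,u)$ on $\Rbb^n$ is {\it
asymptotically flat} if $g$ is complete and the complement of some compact
set has a chart onto a region $\{y>y_0\}$ in which
\[
|D^j(g-e)|+|D^ju|=O(y^{-1-j})\ ,\qquad j=0,1,2,3\ .
\]

\noindent{\bf Proposition 2.2 (Shi, Chen--Zhu, Lu).} {\sl Let $G(0)$ be a
smooth complete metric of bounded curvature.
\begin{enumerate}
\item[(i)] There is a unique maximal Ricci flow $G(t)$, $0\le t<T_M$,
which is complete and has bounded curvature on each $[0,T]$, $T<T_M$. If
$T_M<\infty$, the curvature is unbounded on $[0,T_M)$.
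\item[(ii)] If $|\Rm|\le K$ on $[0,T]$ and $|\nabla\Rm|\le K^{3/2}$ at
$t=0$, then $|\nabla\Rm|\le cK^{3/2}$ on $[0,T]$, where $c$ depends only
on the dimension.
\end{enumerate}}

\noindent{\bf Proof.} For (i) see \cite{Shi,CZ}. For (ii), rescale to
$K=1$. For $t\ge1$ the claim is Shi's derivative estimate on $[t-1,t]$.
For $t\le1$ it is Lu's version of that estimate with bounds on the initial
data. Both are in \cite[Chapter 3]{MT}. \qed
\bigskip

From now on $\Rm$, $\nabla\Rm$ and $\Delta$ refer to the metric $G$ of
(\ref{G}), and $\Box:=\partial_t-\Delta$.

\section{Rotational symmetry}

\subsection{The evolution equations}

\noindent For a rotationally symmetric pair we have
\[
G=ds^2+h^2d\Omega^2+e^{2u}d\tau^2\ ,
\]
where $s$ is the $g$-distance from the origin and $h$, $u$ are functions
of $s$. Set
\[
v:=h_s\ ,\qquad z:=u_s\ .
\]
Smoothness gives $v=1+O(h^2)$ and $z=O(h)$ at the origin. The spheres
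$s=const$ have mean curvature $(n-1)v/h$ in $(\Rbb^n,g)$, so the
hypothesis of Theorem 1.2 gives $v>0$ at $t=0$. In area radius gauge,
$r=h$ and $f=1/v$.

The curvature operator of $G$ is diagonal in an orthonormal frame adapted
to the three factors, with sectional curvatures
\begin{equation}
\lambda_1=-\frac{v_s}{h}\ ,\quad \lambda_2=\frac{1-v^2}{h^2}\ ,\quad
\mu_1=-z_s-z^2\ ,\quad \mu_2=-\frac{vz}{h}\ . \label{sec}
\end{equation}
(Omit $\lambda_2$ when $n=2$.) The frame is parallel along radial
geodesics, so the $s$-derivative of each of these is bounded by
$|\nabla\Rm|$.

Let $G(t)$, $0\le t<T_M$, be the maximal Ricci flow starting from the data
of Theorem 1.2. By uniqueness it remains ${\rm O}(n)\times{\rm O}(2)$
invariant, and so keeps the form above. With $\partial_t$ taken at a fixed
point of the manifold, the Ricci flow equation gives
\begin{align*}
h_t&=-\left(\lambda_1+(n-2)\lambda_2+\mu_2\right)h\ ,\qquad
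u_t=-\mu_1-(n-1)\mu_2\ ,\\
[\partial_t,\partial_s]&=\left((n-1)\lambda_1+\mu_1\right)\partial_s\ .
\end{align*}
On functions of $s$ we have
$\Delta=\partial_s^2+\left((n-1)\frac vh+z\right)\partial_s$. Substituting
(\ref{sec}), and differentiating once in $s$, we obtain for $s>0$
\begin{align}
\Box h&=-\frac{n-2+v^2}{h}\ ,\label{h}\\
\Box v&=-\frac{2vv_s}{h}+\frac{n-2}{h^2}\,v(1-v^2)-z^2v\ ,\label{v}\\
\Box z&=-\left(\frac{(n-1)v^2}{h^2}+z^2\right)z\ .\label{z}
\end{align}

\subsection{Behaviour at infinity}

\noindent That asymptotic flatness persists while the curvature is bounded
is known in various forms \cite{DM,List,OW}. We include a proof adapted to
Definition 2.1.

\bigskip
\noindent{\bf Lemma 3.1.} {\sl A complete, rotationally symmetric pair is
asymptotically flat if and only if, as $s\to\infty$,
\begin{equation}
|\Rm|=O(s^{-3})\ ,\quad |\nabla\Rm|=O(s^{-4})\ ,\quad u=O(s^{-1})\ ,\quad
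h/s\to\alpha\ . \label{decay}
\end{equation}
In that case $v=\alpha+O(s^{-1})$ and $z=O(s^{-2})$.}

\bigskip
\noindent{\bf Proof.} Asymptotic flatness gives the first three conditions
directly, since $s$ is comparable to $y$. Gronwall's inequality, applied
to $h_{ss}=-\lambda_1h$ with $\int^\infty s|\lambda_1|\,ds<\infty$, gives
$h=O(s)$. Then $v_s=O(s^{-2})$, so $v$ and $h/s$ have a common limit. It
equals $\alpha$ because $g$ and $e$ have the same asymptotic volume
growth.

Conversely, assume (\ref{decay}). From (\ref{sec}) and its $s$-derivative
we read off
\[
\partial_s^j(v-\alpha)=O(s^{-1-j})\ ,\qquad \partial_s^jz=O(s^{-2-j})\ ,
\qquad j=0,1,2\ .
\]
Put $\phi:=-\int_s^\infty(v-\alpha)h^{-1}ds$ and $y:=he^{-\phi}$. Then
$y\partial_y=\alpha^{-1}h\partial_s$ and $g=e^{2\phi}
(\alpha^{-2}dy^2+y^2d\Omega^2)$. The displayed estimates show that
$(y\partial_y)^j\phi$ and $(y\partial_y)^ju$ are $O(y^{-1})$ for $j\le3$,
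as Definition 2.1 requires. \qed

\bigskip
\noindent{\bf Proposition 3.2.} {\sl For each $T<T_M$, the conditions
(\ref{decay}) hold uniformly for $t\in[0,T]$. In particular, $v\to\alpha$
and $z\to0$ uniformly as $s\to\infty$.}

\bigskip
\noindent{\bf Proof.} By Proposition 2.2, $\Rm$ and $\nabla\Rm$ are
bounded on $[0,T]$. So the metrics $G(t)$ are uniformly equivalent, and
their connections differ by bounded tensors. Let $\rho\ge1$ be a smooth
function equal to the initial value of $s$ outside a compact set. There
its initial Hessian has eigenvalues $0$, $v/h$, $z$. Hence $|\nabla\rho|$
and $|\Delta\rho|$ are bounded on $[0,T]$.

For $j=0,1$, the evolution equation
$\Box\nabla^j\Rm=\Rm*\nabla^j\Rm$ shows that the bounded function
$E=|\nabla^j\Rm|^2$ obeys $\Box E\le CE$. Let
$B=e^{\Lambda t}(L\rho^{-6-2j}+\epsilon\rho)$. For large $\Lambda$ and
$L$, independent of $\epsilon>0$, we have $\Box B>CB$, and $E<B$ at $t=0$.
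Also $E<B$ outside a compact set. At a first point where $E=B$ we would
have $0\le\Box(E-B)<0$, so $E<B$ throughout. Letting $\epsilon\to0$ gives
$|\nabla^j\Rm|=O(\rho^{-3-j})$.

It follows that $|\partial_tG|=O(\rho^{-3})$. Thus $u$ and $\log h$ change
by $O(\rho^{-3})$, and $s=\rho+O(1)$. This proves (\ref{decay}), and the
last assertion follows as in Lemma 3.1. \qed

\section{A priori bounds}

\noindent Let $Z:=\sup|z(0,\cdot)|$.

\bigskip
\noindent{\bf Proposition 4.1.} {\sl $|z|\le Z$ for all $t<T_M$.}

\bigskip
\noindent{\bf Proof.} On $[0,T]$, $z$ vanishes at the origin and tends
uniformly to zero at infinity. By (\ref{z}), it has no positive maximum or
negative minimum with $s>0$ and $t>0$. \qed
\bigskip

At $t=0$ the function $v$ is positive, equals $1+O(h^2)$ at the origin,
and tends to $\alpha>0$ at infinity. We may therefore fix a constant
$A>3Z$ which exceeds the initial suprema of $|v-1|/h$ and of
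$|v^{-1}-1|/h$.

\bigskip
\noindent{\bf Proposition 4.2.} {\sl Let $a(t):=Ae^{2Z^2t}$. For all
$t<T_M$ and $s>0$,}
\begin{equation}
\frac{1}{1+ah}<v<1+ah\ . \label{barrier}
\end{equation}

\noindent{\bf Proof.} The inequalities hold at $t=0$. Uniformly on any
$[0,T]$, $T<T_M$, they also hold for small $s>0$, where $v=1+O(h^2)$, and
for large $s$, where $v\to\alpha$ and $h\to\infty$. So if they fail, there
is a first time $t>0$ and a point with $s>0$ at which $v=\beta(t,h)$, where
$\beta(t,r)=(1+ar)^{\pm1}$. At that point $v_s=\beta_rv$ and
$\Box\,\beta(t,h)=\beta_t+\beta_r\Box h-\beta_{rr}v^2$. Writing $r=h$, we
get from (\ref{h}) and (\ref{v}) that
\begin{equation}
\Box(v-\beta)=\beta^2\beta_{rr}+\frac{n-2-\beta^2}{r}\,\beta_r
+\frac{n-2}{r^2}\,\beta(1-\beta^2)-z^2\beta-\beta_t\ . \label{contact}
\end{equation}

\noindent{\it (i) The upper barrier $\beta=1+ar$.} First contact requires
$\Box(v-\beta)\ge0$. But $\beta>1$ and $\beta_t\ge0$, so (\ref{contact})
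gives
\[
\Box(v-\beta)=-\frac ar\left[\beta^2+(n-2)(\beta^2+\beta-1)\right]
-z^2\beta-\beta_t<0\ .
\]

\noindent{\it (ii) The lower barrier $\beta=(1+ar)^{-1}$.} First contact
requires $\Box(v-\beta)\le0$. Here $1-\beta=ar\beta$,
$\beta_r=-a\beta^2$, $\beta_{rr}=2a^2\beta^3$, and
$\beta_t=-2Z^2\beta(1-\beta)$. So (\ref{contact}) and Proposition 4.1 give
\begin{align*}
\Box(v-\beta)&=2a^2\beta^5+\frac ar\,\beta^3(\beta+n-2)-z^2\beta
+2Z^2\beta(1-\beta)\\
&>\beta\left[2a^2\beta^4+Z^2(1-2\beta)\right]\ .
\end{align*}
The bracket is positive if $\beta\le\frac12$. If $\frac12<\beta<1$, it is
at least $a^2/8-Z^2>0$.

Both cases are contradictory. \qed

\section{The curvature bound and long-time existence}

\noindent The next lemma concerns a single complete, rotationally
symmetric pair, and does not involve the flow.

\bigskip
\noindent{\bf Lemma 5.1.} {\sl Suppose that $|z|\le Z$ and that
(\ref{barrier}) holds with a constant $a>0$. Then there is a constant
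$C=C(n,a,Z)$ such that for every $\delta\in(0,1]$,}
\begin{equation}
\sup|\Rm|\le C\left(\frac1\delta+\delta\sup|\nabla\Rm|\right)\ .
\label{interp}
\end{equation}

\noindent{\bf Proof.} Let $w:=(v-1)/h$. Then $|w|\le a$ by
(\ref{barrier}), and (\ref{sec}) becomes
\begin{equation}
-\lambda_1=w_s+w^2+\frac wh\ ,\quad -\lambda_2=w^2+\frac{2w}{h}\ ,\quad
-\mu_1=z_s+z^2\ ,\quad -\mu_2=wz+\frac zh\ . \label{riccati}
\end{equation}
Since $v>0$, $h$ is increasing. If $ah\le1$ at some $s$, then
$v\ge\frac12$ on $[0,s]$, and so $h\ge s/2$. Hence
$1/h\le\max\{a,2/s\}$ for all $s>0$.

Fix $s_0\ge0$ and let $I=[s_0+\delta,s_0+2\delta]$. On $I$ we have
$1/h\le C/\delta$. By the mean value theorem, $|w_s|\le2a/\delta$ at some
point of $I$, and $|z_s|\le2Z/\delta$ at some point of $I$. So each
curvature in (\ref{riccati}) has absolute value at most $C/\delta$
somewhere in $I$. Its $s$-derivative is bounded by $\sup|\nabla\Rm|$, so
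its absolute value at $s_0$ is at most
$C/\delta+2\delta\sup|\nabla\Rm|$. \qed

\bigskip
\noindent{\bf Proposition 5.2.} {\sl $T_M=\infty$.}

\bigskip
\noindent{\bf Proof.} Suppose that $T_M<\infty$. For $T<T_M$, let $K$ be
the supremum of $|\Rm|$ over the time interval $[0,T]$. By Proposition
2.2(i), $K\to\infty$ as $T\nearrow T_M$. So for $T$ close to $T_M$ we have
$K\ge1$, and Proposition 2.2(ii) gives $|\nabla\Rm|\le cK^{3/2}$ on
$[0,T]$. By Propositions 4.1 and 4.2, Lemma 5.1 applies at every time with
the same constants $Z$ and $a=Ae^{2Z^2T_M}$. Taking $\delta=K^{-3/4}$ in
(\ref{interp}) yields
\[
K\le C(1+c)K^{3/4}\ ,
\]
with $C$ independent of $T$. Thus $K$ is bounded, a contradiction. \qed

\section{Proof of Theorem 1.2}

\noindent By Proposition 5.2, $G(t)$ defines a smooth, rotationally
symmetric solution $(g,u)$ of (\ref{list}), with $X=\nabla u$, for all
$t\ge0$. It is asymptotically flat by Proposition 3.2 and Lemma 3.1. By
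Proposition 4.2, $v>0$, so every sphere about the origin has positive mean
curvature. This also excludes any other closed minimal hypersurface, by
comparison at its farthest point from the origin.

These properties are unchanged by rotationally symmetric diffeomorphisms,
so it remains only to change gauge. Since $|\nabla u|\le Z$, the flow of
$-\nabla u$ exists for all time, and pulling back by it gives a solution
with $X=0$. Next, $h/|x|$ is a smooth positive function on $\Rbb^n$,
$v>0$, and $h\to\infty$ at infinity. Hence $\psi_t(x):=h(t,x)\,x/|x|$ is a
smooth family of diffeomorphisms of $\Rbb^n$. Pushing forward by $\psi_t$
gives a solution of (\ref{list}) in area radius gauge, with $f=1/v$. \qed

\bigskip
\noindent{\bf Remark 6.1.} Condition (ii) of \cite{GOW} now follows as a
consequence. For $r\le1$ we have
$|\nabla u|/r=f|\mu_2|\le(1+a(t))\sup|\Rm|$, and for $r\ge1$ we have
$|\nabla u|/r\le Z$. Our bounds grow with $t$, so they do not decide
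whether the flow converges as $t\to\infty$.

\begin{thebibliography}{99}

\bibitem{ACK} SB Angenent, MC Caputo, and D Knopf, {\it Minimally invasive
surgery for Ricci flow singularities}, J Reine Angew Math 672 (2012)
39--87.

\bibitem{Brendle} S Brendle, {\it Ancient solutions to the Ricci flow in
dimension 3}, Acta Math 225 (2020) 1--102.

\bibitem{CZ} B-L Chen and X-P Zhu, {\it Uniqueness of the Ricci flow on
complete noncompact manifolds}, J Differential Geom 74 (2006) 119--154.

\bibitem{DM} X Dai and L Ma, {\it Mass under the Ricci flow}, Commun Math
Phys 274 (2007) 65--80.

\bibitem{DG} F Di Giovanni, {\it Rotationally symmetric Ricci flow on
$\Rbb^{n+1}$}, Adv Math 381 (2021) 107621; arXiv:1904.09555.

\bibitem{GOW} L Gulcev, TA Oliynyk, and E Woolgar, {\it On long-time
existence for the flow of static metrics with rotational symmetry},
arXiv:0911.2037.

\bibitem{Hsiao} M Hsiao, {\it Rotationally symmetric Ricci flow on
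$\Rbb^{n+1}$}, arXiv:2505.23157.

\bibitem{List} B List, {\it Evolution of an extended Ricci flow system},
Commun Anal Geom 16 (2008) 1007--1048.

\bibitem{MT} J Morgan and G Tian, {\it Ricci flow and the Poincar\'e
conjecture}, Clay Mathematics Monographs 3 (AMS, 2007);
arXiv:math/0607607.

\bibitem{OW} TA Oliynyk and E Woolgar, {\it Rotationally symmetric Ricci
flow on asymptotically flat manifolds}, Commun Anal Geom 15 (2007)
535--568; arXiv:math/0607438.

\bibitem{Shi} W-X Shi, {\it Deforming the metric on complete Riemannian
manifolds}, J Differential Geom 30 (1989) 223--301.

\end{thebibliography}

\end{document}
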